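\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\Isom{\operatorname{Isom}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title[A short proof of the Aoun--Sert concentration inequality]{Random walks on hyperbolic spaces: A short proof of the Aoun--Sert concentration inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aoun and Sert proved an explicit subgaussian concentration inequality for the displacement of a random walk on a proper cocompact hyperbolic space. We give a short proof which uses no boundary, no stationary measure and no cohomological equation. It consists of one Cauchy--Schwarz inequality, applied to tubes around two geodesic segments, followed by the Azuma--Hoeffding inequality. The resulting bound implies the original one with its explicit constant. It also removes a logarithmic factor in the size of the support, and improves the dependence on the operator norm $\lambda$ of the driving measure from $(1-\lambda)^{-4}$ to the optimal order $(1-\lambda)^{-1}$.
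\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,d)$ be a proper metric space with a basepoint $o$, and let $\mu$ be a Borel probability measure on $G=\Isom(M)$. Write $\kappa(g)=d(go,o)$, and assume that $\kappa_S:=\sup_{g\in S}\kappa(g)$ is positive and finite, where $S$ is the support of $\mu$. Given independent random isometries $X_1,X_2,\ldots$ of law $\mu$, put $R_0=\id$ and $R_n=X_1\cdots X_n$. The \emph{drift}
\begin{equation}\label{eq.drift}
\ell(\mu)=\lim_{n\to\infty}\frac1n\,\E\,\kappa(R_n)\in[0,\kappa_S]
\end{equation}
exists by subadditivity, and by Kingman's theorem it is also the almost sure limit of $\frac1n\kappa(R_n)$.

When $M$ is Gromov hyperbolic, the fluctuations of $\kappa(R_n)$ around $n\ell(\mu)$ resemble those of a sum of independent variables. They obey a central limit theorem \cite{BQ.hyp,MS} and a large deviation principle \cite{BMSS}. Aoun and Sert \cite[Theorem 1.1]{AS} established the counterpart of Hoeffding's inequality: a Gaussian bound, valid at every time $n$, in which $\mu$ enters only through $\kappa_S$ and the norm of a convolution operator. The purpose of this note is to prove their theorem, in a sharper form, by a direct argument.

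\subsection{The concentration estimate}\label{subsec.statement}

We begin by fixing notation. The Gromov product is $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$, and $M$ is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq.hyp}
(x|y)_w\geq\min\{(x|z)_w,(z|y)_w\}-\delta\qquad\text{for all }x,y,z,w\in M.
\end{equation}
Since $M$ is proper, $G$ is locally compact and second countable, and for $s>0$ the set $B_s=\{g\in G:\kappa(g)\leq s\}$ is a compact neighbourhood of the identity. Let $\mu_G$ be a left Haar measure and $\lambda_G$ the left regular representation on $L^2(G,\mu_G)$. For a probability measure $\eta$ on $G$, the operator $\lambda_G(\eta)=\int\lambda_G(g)\,d\eta(g)$ has norm $\|\lambda_G(\eta)\|_2\leq1$. For $r\in[0,1)$, let $\mu_r=r\delta_{\id}+(1-r)\mu$ be the lazy version of $\mu$.

If $G$ acts cocompactly, then $D_0:=2\operatorname{diam}(G\backslash M)$ is finite and every point of $M$ is within $D_0/2$ of a point of $Go$. We then set
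\[
\rho=14\delta+4+D_0,\qquad
A_0=\left(\frac{\mu_G(B_{2\rho})}{\mu_G(B_\rho)}\right)^{1/2},\qquad
A=\sqrt{3\rho}\,A_0 .
\]
The first two constants are those of \cite{AS}. None of the three depends on $\mu$, and $A>A_0\geq1$.

\begin{theorem}\label{thm.main}
Let $M$ be a proper geodesic $\delta$-hyperbolic space on which $G=\Isom(M)$ acts cocompactly, and let $\mu$ be a probability measure on $G$ with $0<\kappa_S<\infty$. Let $r\in[0,1)$ and $\lambda=\|\lambda_G(\mu_r)\|_2$. Then for all $x\in M$, $n\geq1$ and $t\geq0$,
\begin{equation}\label{eq.main}
\p\big(|d(x,R_no)-d(x,o)-n\ell(\mu)|\geq nt\big)\leq2\exp\left(\frac{-nt^2}{\kappa_S^2\,D(\lambda)}\right),
\end{equation}
where
\[
D(\lambda)=\frac{256\,(2+\ln A)}{1-\lambda}\quad\text{for }\lambda<1,\qquad D(1)=\infty .
\]
In particular, taking $x=o$, the same bound holds for $\p(|\kappa(R_n)-n\ell(\mu)|\geq nt)$.
\end{theorem}

\begin{remark}[The constant]\label{rk.constant}
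The case $x=o$ is \cite[Theorem 1.1]{AS}, which is obtained there with the function
\begin{equation}\label{eq.DAS}
D_{\mathrm{AS}}(\kappa_S,\lambda)=\frac{32\,(16\ln^+\kappa_S+8A_0/3+33)^2}{(1-\sqrt\lambda)^4}
\end{equation}
in place of $D(\lambda)$. We check in \S\ref{subsec.compare} that $D(\lambda)\leq D_{\mathrm{AS}}(\kappa_S,\lambda)$ for every $\mu$ and $r$, and in \S\ref{subsec.sharp} that the order $(1-\lambda)^{-1}$ cannot be improved.
\end{remark}

\begin{remark}[The hypotheses]
In \cite{AS} the measure $\mu$ is assumed to be non-elementary, that is, $S$ generates a semigroup containing two independent loxodromic elements. Our proof does not need this. The role of that assumption is to make the bound non-trivial: it gives $\lambda<1$ for all $r\in(0,1)$, see \cite[Remark 4.4]{AS} and \cite{BC}.
\end{remark}

\subsection{The method and earlier work}

The proof in \cite{AS}, the only earlier one known to us, takes place on the horofunction compactification. Following Benoist--Quint \cite{BQ.hyp}, it solves a Poisson equation for the Busemann cocycle, relying on results from \cite{BQ.lin,Hor,MT}. The size of the solution is then estimated through the limit measures of a stationary measure. The same martingale decomposition is used in \cite{AMS}.

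We stay inside $M$ and at finite times. The whole argument is organized around the estimate
\begin{equation}\label{eq.key}
\p\big((x|R_no)_o\geq3k\kappa_S\big)\leq A\lambda^k\qquad(x\in M,\ n,k\geq0).
\end{equation}
It bounds $\E(x|R_no)_o$ uniformly in $x$ and $n$, and this bound controls the increments of the Doob martingale of $d(x,R_no)$.

Two ideas are borrowed. The first, due to Mathieu--Sisto \cite{MS}, is to replace boundary theory by bounds on Gromov products; they deduce from such bounds the rate of convergence in \eqref{eq.drift}, variance estimates and the central limit theorem. The second, due to Benoist--Quint \cite[Lemmas 5.2 and 5.3]{BQ.hyp} and also central in \cite{AS}, is that a large Gromov product forces two geodesics to come close, an event which can be tested against $\lambda_G(\mu)$. Exponential tails of the type \eqref{eq.key} with non-explicit constants are well known, see for example \cite{Mah,BMSS}.

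What we add is the following. In \cite{BQ.hyp,AS}, the test functions are indicators of single balls, and a union bound runs over pairs of balls. We test once, on two whole tubes of comparable length, so that their lengths cancel. This gives \eqref{eq.key} with no polynomial or logarithmic loss. The fact that $\mu_r$ commutes with $\mu$ takes over the role of stationarity, and sampling the Doob martingale along blocks yields the optimal power of $1-\lambda$. Apart from the basic properties of $G$ recalled above, the only result quoted in the proof of Theorem~\ref{thm.main} is the Azuma--Hoeffding inequality.

\subsection*{Organization}
Section~\ref{sec.martingale} derives concentration from a bound on mean Gromov products. Section~\ref{sec.deviation} proves \eqref{eq.key} and Theorem~\ref{thm.main}. Section~\ref{sec.complements}, which is not needed for the theorem, extends it to the Busemann cocycle and justifies Remark~\ref{rk.constant}.

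\section{Concentration inequalities from mean Gromov products}\label{sec.martingale}

This section contains the probabilistic half of the proof. It uses neither hyperbolicity nor cocompactness.

\begin{proposition}\label{prop.martingale}
Let $q\geq1$ be an integer such that $\E(x|R_no)_o\leq q\kappa_S$ for all $x\in M$ and $n\geq0$. Then for all $x\in M$, $n\geq1$ and $t\geq0$,
\[
\p\big(|d(x,R_no)-d(x,o)-n\ell(\mu)|\geq nt\big)\leq2\exp\left(\frac{-nt^2}{64\,q\,\kappa_S^2}\right).
\]
\end{proposition}

We use the Azuma--Hoeffding inequality in the following form \cite[\S6]{McD}. Let $(Z_i)_{0\leq i\leq N}$ be a martingale for a filtration $(\mathcal G_i)$. Suppose that for $i\geq1$, the variable $Z_i$ lies almost surely in an interval of length $w$ with $\mathcal G_{i-1}$-measurable endpoints. Then
\begin{equation}\label{eq.azuma}
\p(|Z_N-Z_0|\geq u)\leq2\exp\left(\frac{-2u^2}{Nw^2}\right)\qquad(u\geq0).
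\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.martingale}]
Put $K=q\kappa_S$, $e_n=\E\,\kappa(R_n)$ and $F_n(x)=\E\,d(x,R_no)-d(x,o)$. By the definition of the Gromov product, $F_n(x)=e_n-2\,\E(x|R_no)_o$. Hence
\begin{equation}\label{eq.F}
F_n(x)\in[e_n-2K,\,e_n]\qquad(x\in M,\ n\geq0).
\end{equation}
Let $\mathcal F_j$ be the $\sigma$-algebra generated by $X_1,\ldots,X_j$. For $0\leq j\leq n$, the isometry $R_j^{-1}R_n$ is independent of $\mathcal F_j$ and has the law of $R_{n-j}$, so
\begin{equation}\label{eq.doob}
\E[\,d(x,R_no)\mid\mathcal F_j\,]=d(x,R_jo)+F_{n-j}(R_j^{-1}x).
\end{equation}

We first locate the mean. Taking $x=o$ and expectations in \eqref{eq.doob}, we get $e_j+e_k-2K\leq e_{j+k}\leq e_j+e_k$ for all $j,k\geq0$. Therefore $e_n-2K\leq e_{in}/i\leq e_n$ for all $i\geq1$. Letting $i\to\infty$ shows that $n\ell(\mu)$ lies in the interval \eqref{eq.F}, whence
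\begin{equation}\label{eq.mean}
|F_n(x)-n\ell(\mu)|\leq2K.
\end{equation}

Now fix $x,n,t$ and let $Y=d(x,R_no)-d(x,o)$. As $|Y-n\ell(\mu)|\leq2n\kappa_S$, we may assume $t\leq2\kappa_S$. We may also assume $nt^2>8q\kappa_S^2$, since otherwise the claimed bound exceeds $1$. These two conditions give $nt>4K$ and $n>2q$. In particular $N:=\lceil n/q\rceil\leq2n/q$.

Let $j_i=\min\{iq,n\}$ and $Z_i=\E[\,d(x,R_no)\mid\mathcal F_{j_i}]$ for $0\leq i\leq N$. The walk moves by at most $K$ between the times $j_{i-1}$ and $j_i$. So by \eqref{eq.doob} and \eqref{eq.F},
\[
Z_i\in d(x,R_{j_{i-1}}o)+e_{n-j_i}+[-3K,K],
\]
and \eqref{eq.azuma} applies with $w=4K$. Moreover $Z_N-Z_0=Y-F_n(x)$. Using \eqref{eq.mean} and $2K<nt/2$, we conclude that
\begin{align*}
\p(|Y-n\ell(\mu)|\geq nt)&\leq\p(|Z_N-Z_0|\geq nt/2)\\
&\leq2\exp\left(\frac{-2(nt/2)^2}{(2n/q)(4q\kappa_S)^2}\right)
=2\exp\left(\frac{-nt^2}{64\,q\,\kappa_S^2}\right).\qedhere
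\end{align*}
\end{proof}

\section{Explicit estimates for Gromov products}\label{sec.deviation}

From now on we work under the hypotheses of Theorem~\ref{thm.main}. The next statement supplies the input of Proposition~\ref{prop.martingale}.

\begin{proposition}\label{prop.deviation}
The estimate \eqref{eq.key} holds. Consequently, if $\lambda<1$, then
\begin{equation}\label{eq.expectation}
\E(x|R_no)_o\leq3\kappa_S\,\frac{2+\ln A}{1-\lambda}\qquad(x\in M,\ n\geq0).
\end{equation}
\end{proposition}

Its proof rests on an analytic lemma and a geometric one, which are combined in Lemma~\ref{lemma.tubes}. They are variants of \cite[Lemmas 5.2 and 5.3]{BQ.hyp}.

\begin{lemma}\label{lemma.CS}
Let $W$ be a random isometry of law $\eta$, and let $U,V\subseteq G$ be compact with $\mu_G(U)>0$. Then
\[
\p(U\subseteq WV)\leq\|\lambda_G(\eta)\|_2\left(\frac{\mu_G(V)}{\mu_G(U)}\right)^{1/2}.
\]
\end{lemma}

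\begin{proof}
By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
\mu_G(U)\,\p(U\subseteq WV)\leq\E\,\mu_G(U\cap WV)&=\langle\lambda_G(\eta)\mathbf 1_V,\mathbf 1_U\rangle\\
&\leq\|\lambda_G(\eta)\|_2\sqrt{\mu_G(V)\mu_G(U)}.\qedhere
\end{align*}
\end{proof}

Geodesics are parametrized by arc length, starting at time $0$. We need the usual tripod property: if $p\in[w,x]$ and $p'\in[w,y]$, then
\begin{equation}\label{eq.tripod}
d(w,p)=d(w,p')\leq(x|y)_w\quad\Longrightarrow\quad d(p,p')\leq4\delta .
\end{equation}
Indeed, let $u=d(w,p)$. Then $(p|x)_w=(y|p')_w=u$, so two applications of \eqref{eq.hyp} give $(p|p')_w\geq u-2\delta$, which is the claim.

\begin{lemma}\label{lemma.geometry}
Let $\alpha$ and $\beta$ be geodesics from $o$ to $x$ and from $o$ to $y$. Let $s\geq0$ and $g\in G$ satisfy $\kappa(g)\leq s$ and $(x|gy)_o\geq2s$. Then for every $u\in[s,2s]$, there is $v\leq3s$ in the domain of $\beta$ such that $d(\alpha(u),g\beta(v))\leq8\delta$.
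\end{lemma}

\begin{proof}
Put $z=gy$. Both $d(o,x)$ and $d(o,z)$ are at least $(x|z)_o\geq u$. So $\alpha(u)$ is defined, and there is a point $p$ on a geodesic $[o,z]$ with $d(o,p)=u$. By \eqref{eq.tripod} at $o$, we have $d(\alpha(u),p)\leq4\delta$. Next,
\[
d(z,p)=d(z,o)-u\leq d(z,o)-\kappa(g)\leq(o|go)_z\leq d(z,go).
\]
Hence the geodesic $g\beta$, which joins $go$ to $z$, contains a point $g\beta(v)$ at distance $d(z,p)$ from $z$. By \eqref{eq.tripod} at $z$, we have $d(p,g\beta(v))\leq4\delta$. Finally, $v=d(z,go)-d(z,o)+u\leq\kappa(g)+u\leq3s$.
\end{proof}

\begin{lemma}[Two tubes]\label{lemma.tubes}
Let $W$ be a random isometry of law $\eta$ with $\kappa(W)\leq s$ almost surely. Then for all $x,y\in M$,
\[
\p\big((x|Wy)_o\geq2s\big)\leq A\,\|\lambda_G(\eta)\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume $d(o,x)\geq2s$, as the event is otherwise empty. Fix geodesics $\alpha,\beta$ from $o$ to $x,y$, and let $N=\lfloor s/(3\rho)\rfloor+1$. By cocompactness, we can choose $a_j,b_i\in G$, indexed by integers, with
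\begin{align*}
d(a_jo,\alpha(s+3\rho j))&\leq D_0/2&&\text{for }0\leq j<N,\\
d(b_io,\beta(4i))&\leq D_0/2&&\text{for }0\leq4i\leq\min\{3s,d(o,y)\}.
\end{align*}
Our two tubes are the deterministic sets
\[
U=\bigcup_ja_jB_\rho,\qquad V=\bigcup_ib_iB_{2\rho}.
\]
Note that $aB_\rho=\{h\in G:d(ho,ao)\leq\rho\}$. The points $a_jo$ are at mutual distance at least $3\rho-D_0>2\rho$, so the union defining $U$ is disjoint and $\mu_G(U)=N\mu_G(B_\rho)$. Since $s<3\rho N$ and $\rho\geq4$, the number of indices $i$ is at most $3s/4+1\leq3\rho N$. Thus
\[
\mu_G(V)/\mu_G(U)\leq3\rho A_0^2=A^2 .
\]

Suppose that $\kappa(g)\leq s$ and $(x|gy)_o\geq2s$. For each $j$, apply Lemma~\ref{lemma.geometry} to $u=s+3\rho j\in[s,2s]$, and let $i=\lfloor v/4\rfloor$. Then
\[
d(a_jo,gb_io)\leq D_0/2+8\delta+4+D_0/2\leq\rho,
\]
so that $a_jB_\rho\subseteq gb_iB_{2\rho}$. This shows $U\subseteq gV$, and Lemma~\ref{lemma.CS} finishes the proof.
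\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.deviation}]
Put $s=k\kappa_S$, and let $W$ have law $\mu_r^{*k}$ and be independent of $R_n$. Then $\kappa(W)\leq s$ and $\|\lambda_G(\mu_r^{*k})\|_2\leq\lambda^k$. The measure $\mu_r^{*k}$ is a polynomial in $\mu$, so it commutes with $\mu^{*n}$. In other words, $R_nW$ and $WR_n$ have the same law. Also $d(R_nWo,R_no)\leq s$, and $z\mapsto(x|z)_o$ is $1$-Lipschitz. Therefore
\[
\p\big((x|R_no)_o\geq3s\big)\leq\p\big((x|R_nWo)_o\geq2s\big)=\p\big((x|WR_no)_o\geq2s\big)\leq A\lambda^k .
\]
In the last step we conditioned on $R_n$ and applied Lemma~\ref{lemma.tubes} with $y=R_no$. This proves \eqref{eq.key}.

If $\lambda<1$, let $k_0=\lceil(\ln A)/(1-\lambda)\rceil$, so that $A\lambda^{k_0}\leq Ae^{-(1-\lambda)k_0}\leq1$. Then
\[
\frac{\E(x|R_no)_o}{3\kappa_S}\leq\sum_{k\geq0}\min\{1,A\lambda^k\}\leq k_0+\frac1{1-\lambda}\leq\frac{2+\ln A}{1-\lambda}.\qedhere
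\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
There is nothing to prove if $\lambda=1$. Otherwise let $\tau=(2+\ln A)/(1-\lambda)\geq2$. By \eqref{eq.expectation}, Proposition~\ref{prop.martingale} applies with $q=\lceil3\tau\rceil\leq4\tau$, and $64q\leq256\tau=D(\lambda)$.
\end{proof}

\section{The Busemann cocycle and the size of the constant}\label{sec.complements}

We close with three complements. The first two show that the full statement of \cite[Theorem 4.1]{AS}, including its explicit constant, follows from Theorem~\ref{thm.main}. The third is an example.

\subsection{The Busemann cocycle}

The horofunction compactification $\overline M^h$ consists of the pointwise limits of sequences of functions $h_x=d(x,\cdot)-d(x,o)$, with $x\in M$. The Busemann cocycle is $\sigma(g,\xi)=\xi(g^{-1}o)$. Write $L_n=X_n\cdots X_1$.

\begin{corollary}
For every $\xi\in\overline M^h$, the right-hand side of \eqref{eq.main} is also an upper bound for $\p(|\sigma(L_n,\xi)-n\ell(\mu)|\geq nt)$.
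\end{corollary}

\begin{proof}
The walk $L_n^{-1}=X_1^{-1}\cdots X_n^{-1}$ is driven by the image $\check\mu$ of $\mu$ under inversion. The measures $\check\mu$ and $\mu$ have the same $\kappa_S$ and the same drift. They also have the same $\lambda$, because $\lambda_G(\check\mu_r)$ is the adjoint of $\lambda_G(\mu_r)$. So for $\xi=h_x$, the claim is Theorem~\ref{thm.main} for $\check\mu$. If $h_{x_i}\to\xi$ and $0<t'<t$, then Fatou's lemma gives
\[
\p(|\sigma(L_n,\xi)-n\ell(\mu)|\geq nt)\leq\liminf_{i\to\infty}\p(|\sigma(L_n,h_{x_i})-n\ell(\mu)|\geq nt').
\]
Apply the previous case and let $t'\to t$.
\end{proof}

\subsection{Comparison with the constant of Aoun and Sert}\label{subsec.compare}

Assume $\lambda<1$, since otherwise both constants are infinite. Let $k=\lfloor\rho/\kappa_S\rfloor$ and let $W$ have law $\mu_r^{*k}$. Then $\kappa(W)\leq\rho$, so $B_\rho\subseteq WB_{2\rho}$ almost surely. Lemma~\ref{lemma.CS} gives $1\leq A_0\lambda^k$, and hence $k\leq(\ln A_0)/(1-\lambda)$. As $\rho\leq(k+1)\kappa_S\leq e^k\kappa_S$, we obtain
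\[
\ln\rho\leq\ln^+\kappa_S+\frac{\ln A_0}{1-\lambda}.
\]
Put $Q=16\ln^+\kappa_S+8A_0/3+33$. Since $\ln A=\frac12\ln(3\rho)+\ln A_0$,
\[
D(\lambda)\leq\frac{256\,(3+\ln^+\kappa_S+2\ln A_0)}{(1-\lambda)^2}\leq\frac{256\,Q}{(1-\lambda)^2}\leq\frac{32\,Q^2}{(1-\sqrt\lambda)^4}=D_{\mathrm{AS}}(\kappa_S,\lambda).
\]

\subsection{Optimality of the dependence on the operator norm}\label{subsec.sharp}

Let $M$ be the Cayley tree of $\Gamma=\langle a,b,c\mid a^2,b^2,c^2\rangle$, based at the identity, and let $\nu$ be the uniform measure on $\{a,b,c\}$. For $0<\epsilon\leq1/2$, consider the non-elementary measure $\mu=(1-\epsilon)\delta_{ab}+\epsilon\nu$, which has $\kappa_S=2$, and take $r=0$.

Since $\Gamma$ is discrete in $G$, the restriction of $\lambda_G$ to $\Gamma$ is a multiple of the regular representation of $\Gamma$. Thus $\|\lambda_G(\nu)\|_2$ is the spectral radius $2\sqrt2/3$ of simple random walk on the $3$-regular tree \cite[Chapter I]{Woe}. With $c_0=1-2\sqrt2/3$, it follows that
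\[
1-\epsilon\leq\lambda\leq1-c_0\epsilon ,
\]
where the lower bound is seen by testing on non-negative functions.

For $n=2k+1$, the walk $R_n$ takes each of the values $(ab)^n$ and $(ab)^ka(ab)^k=a$ with probability at least $\frac\epsilon3(1-\epsilon)^n$. Their displacements are $2n$ and $1$, so one of these differs from $n\ell(\mu)$ by at least $n/2$. If \eqref{eq.main} holds for $x=o$ and $t=1/2$ with a constant $D'$ in place of $D(\lambda)$, then $\frac\epsilon3(1-\epsilon)^n\leq2e^{-n/(16D')}$ for all odd $n$. Letting $n\to\infty$ and using $-\ln(1-\epsilon)\leq2\epsilon$, we find
\[
D'\geq\frac1{32\,\epsilon}\geq\frac{c_0}{32\,(1-\lambda)}.
\]
As $\lambda\to1$ when $\epsilon\to0$, the order $(1-\lambda)^{-1}$ in Theorem~\ref{thm.main} is the best possible.

\end{document}
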